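\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\htr}{\widehat{\operatorname{tr}}\,}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[Spectral shift function via multiple commutators]{Strong semiclassical asymptotics of the spectral shift function for systems via multiple commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81Q10 (47A55, 81Q20)}
\keywords{Spectral shift function, matrix Schr\"odinger operators, Mourre estimate, asymptotic expansions}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Assal, Dimassi and Fujii\'e: for a semiclassical Schr\"odinger operator with matrix-valued potential, the derivative of the spectral shift function has a complete pointwise expansion near an energy admitting a scalar escape function. Taking the trace of a finite commutator deformation of the resolvent, we show that every derivative of the spectral shift function is $\OO(h^{-n})$. The pointwise expansion then follows from the distributional one by interpolation, and it can be differentiated any number of times.
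\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the operators
\begin{equation}\label{operators}
P_0:=-h^2\Delta\otimes I_N+V_\infty,\qquad P_1:=-h^2\Delta\otimes I_N+V(x),\qquad 0<h\le1,
\end{equation}
on $L^2(\R^n;\C^N)$, where $V$ is a smooth hermitian matrix converging to the constant matrix $V_\infty$ at infinity. Their spectral shift function (SSF) $s_h$ is determined, up to a constant, by
\begin{equation}\label{LK}
\langle s_h',f\rangle=-\tr\big(f(P_1)-f(P_0)\big),\qquad f\in C_0^\infty(\R).
\end{equation}
We refer to \cite{Y} for its role in scattering theory. For a fixed $f$, the symbolic calculus expands \eqref{LK} in powers of $h$. The problem is to expand $s_h'(\tau)$ at each energy $\tau$.

For $N=1$ and non-trapping energies, this was done by Robert and Tamura \cite{RT1,RT2} using parametrices for the evolution operator. Such constructions are difficult for systems whose eigenvalues cross. Assal, Dimassi and Fujii\'e \cite[Theorem 2.8]{ADF} obtained the expansion for systems with arbitrary crossings, assuming that there is a scalar escape function. Their proof has three parts: a trace formula for microhyperbolic systems, a resonance-free strip of width $h\log(1/h)$ for compactly supported $V-V_\infty$, and an approximation of general potentials by analytic ones taken from \cite{MRS}. Resonance-free regions for systems were studied further in \cite{A}. Ivrii \cite{I} proved differentiable expansions for small perturbations of microhyperbolic systems with constant coefficients, by long-time propagation estimates.

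We prove the theorem of \cite{ADF} without any of those three parts. The main point is the estimate
\begin{equation}\label{key}
s_h^{(m)}(\tau)=\OO_m(h^{-n})\qquad\text{for every }m,
\end{equation}
in which differentiation costs no power of $h$. For comparison, the bound used in \cite[Lemma 4.2]{ADF} is $\OO(h^{-n}(h\log(1/h))^{-m})$. We obtain \eqref{key} from one energy inequality and the fact that commutators have trace zero. With \eqref{key} in hand, the expansion for fixed $f$ implies the pointwise one.

The tools have earlier sources. The regularization of a resolvent by a positive commutator is due to Mourre \cite{M}, and the truncated commutator series \eqref{deformation} to Jensen, Mourre and Perry \cite{JMP}. Escape functions were used as semiclassical conjugate operators by G\'erard and Martinez \cite{GM}, and for systems by Jecko \cite{J}. The invariance of a trace under complex deformation is familiar from resonance theory and is central in \cite{ADF}. Vasy and Wang \cite{VW} combine weak asymptotics with derivative estimates for a high-energy SSF. What we add is the use of the series of \cite{JMP} under the trace, which gives \eqref{key} directly.

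Section \ref{results} contains the statements and a sketch of the argument. The two results on traces are proved in Section \ref{traces}, and the main theorem in Section \ref{ssf}. Two elementary lemmas are proved in Appendix \ref{app}.

\medskip
\textbf{Notations:} We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $[a_j]_0^1=a_1-a_0$ and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The trace of a matrix is $\htr$, and $L(dz)$ is Lebesgue measure on $\C$. For $s\in2\mathbb Z$, the Sobolev space $H^s$ carries the norm $\|u\|_s=\|\Lambda^{s/2}u\|$, where $\Lambda=1-h^2\Delta$ and $\|\cdot\|$ is the $L^2$ norm. We put $t_+^a=t^a$ for $t>0$ and $t_+^a=0$ for $t\le0$. Constants never depend on $h$.

\section{Statement of the results}\label{results}

For a weight $w=\langle x\rangle^a\langle\xi\rangle^b$, let $S(w)$ be the class of matrix symbols all of whose derivatives are $\OO(w)$, uniformly in $h$. We use the standard quantization $\Op(a)=a(x,hD_x)$ and the following textbook facts \cite[Ch.~7--9]{DS}. The bounds in (C1) and (C2) are controlled by finitely many seminorms of the symbols.

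\begin{itemize}
\item[(C1)] If $a\in S(w)$ and $b\in S(w')$, then $\Op(a)\Op(b)$ has symbol $ab-ih\,\partial_\xi a\cdot\partial_xb$ modulo $h^2S(ww')$, and $\Op(a)^*$ has symbol $a^*$ modulo $hS(w)$. Symbols in $S(1)$ give uniformly bounded operators on $L^2$, hence on each $H^s$.
\item[(C2)] If $a\in S(\langle x\rangle^{-\mu}\langle\xi\rangle^{-\nu})$ with $\mu,\nu>n$, then $\Op(a)$ has trace norm $\OO(h^{-n})$ and trace $(2\pi h)^{-n}\iint\htr a\,dx\,d\xi$.
\item[(C3)] If $a\in S(1)$ is hermitian and $a\ge c>0$, then $\Re(\Op(a)u,u)\ge\frac c2\|u\|^2$ for small $h$. (Apply (C1) to $\Op(b)^*\Op(b)$ with $b=(a-\frac{3c}4)^{1/2}$.)
\item[(C4)] Each $f\in C_0^\infty(\R)$ has an extension $\tilde f\in C_0^\infty(\C)$, supported as close to $\operatorname{supp}f$ as we wish, with $\bar\partial\tilde f=\OO(|\Im z|^\infty)$. For self-adjoint $P$ and $m\ge1$,
\[
f^{(m-1)}(P)=\frac{(-1)^{m-1}(m-1)!}{\pi}\int_\C\bar\partial\tilde f(z)\,(P-z)^{-m}L(dz).
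\]
For $m=1$ this is the Helffer--Sj\"ostrand formula. The other cases follow by differentiating its scalar version and using the spectral theorem.
\end{itemize}

\subsection{Traces for Schr\"odinger operators with matrix-valued potentials}

Throughout, we assume that for some $\mu>n$,
\begin{equation}\label{decay}
\partial_x^\alpha\big(V(x)-V_\infty\big)=\OO_\alpha\big(\langle x\rangle^{-\mu-|\alpha|}\big),\qquad\alpha\in\mathbb N^n.
\end{equation}
Put $V_0=V_\infty$, $V_1=V$ and $p_j(x,\xi)=\xi^2I_N+V_j(x)$. The ordered eigenvalues of $V(x)$ and $V_\infty$ are denoted by $e_k(x)$ and $e_{k,\infty}$, $1\le k\le N$. The first result is classical (see \cite[Theorem 2.5]{ADF}), and we include a proof for completeness.

\begin{theorem}[Weak asymptotics]\label{weak}
Assume \eqref{decay} and let $f\in C_0^\infty(\R)$. There are numbers $c_k(f)$, equal to zero for odd $k$, such that for every $M$,
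\[
-(2\pi h)^n\tr[f(P_j)]_0^1=\sum_{k<M}c_k(f)h^k+\OO_{f,M}(h^M),\qquad0<h\le1.
\]
Moreover $c_0(f)=\iint\htr\big(f(p_0)-f(p_1)\big)\,dx\,d\xi$.
\end{theorem}

Fix an energy $\tau_0$ and let $\Sigma=\{(x,\xi);\ \det(p_1(x,\xi)-\tau_0)=0\}$. As in \cite{ADF}, a \emph{scalar escape function} is a function $G\in C^\infty(\R^{2n};\R)$ such that, for some $c>0$,
\begin{equation}\label{escape}
\{p_1,G\}\ge cI_N\quad\text{on }\Sigma.
\end{equation}
Nothing is assumed about the growth of $G$.

\begin{theorem}[Uniform trace estimate]\label{uniform}
Assume \eqref{decay}, \eqref{escape} and $\tau_0\notin\{e_{1,\infty},\dots,e_{N,\infty}\}$. There are a bounded open interval $J\ni\tau_0$ and $h_0>0$ such that, for every integer $m\ge n$,
\[
K_m(z):=\tr\big[(P_j-z)^{-m}\big]_0^1=\OO_m(h^{-n}),
\]
uniformly for $\Re z\in J$, $0<|\Im z|\le1$ and $0<h\le h_0$.
\end{theorem}

\subsection{Application to the spectral shift function}

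Our main result is the following. For $\theta\in C_0^\infty(\R)$, set $\mathcal F_h^{-1}\theta(\tau)=(2\pi h)^{-1}\int e^{it\tau/h}\theta(t)\,dt$.

\begin{theorem}[Strong asymptotics]\label{main}
Assume \eqref{decay}, \eqref{escape} and $\tau_0\notin\{e_{1,\infty},\dots,e_{N,\infty}\}$. There is an open interval $I$ centered at $\tau_0$ on which $s_h$ is smooth for small $h$ and
\begin{equation}\label{expansion}
s_h'(\tau)\sim(2\pi h)^{-n}\sum_{k\ge0}\gamma_{2k}(\tau)h^{2k}\qquad\text{as }h\searrow0,
\end{equation}
uniformly on $I$ together with all derivatives in $\tau$. The $\gamma_{2k}$ are smooth and satisfy $\int\gamma_{2k}f\,d\tau=c_{2k}(f)$ for $f\in C_0^\infty(I)$. In particular, with $\omega_n=|\mathbb S^{n-1}|$,
\begin{equation}\label{leading}
\gamma_0(\tau)=\frac{\omega_n}2\sum_{k=1}^N\int_{\R^n}\Big((\tau-e_{k,\infty})_+^{\frac{n-2}2}-(\tau-e_k(x))_+^{\frac{n-2}2}\Big)dx.
\end{equation}
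If $f\in C_0^\infty(I)$ and $\theta\in C_0^\infty(\R)$ equals $1$ near $0$, then, uniformly for $\tau\in\R$,
\begin{equation}\label{smoothed}
\big\langle s_h',\mathcal F_h^{-1}\theta(\tau-\cdot)f(\cdot)\big\rangle\sim(2\pi h)^{-n}f(\tau)\sum_{k\ge0}\gamma_{2k}(\tau)h^{2k}.
\end{equation}
\end{theorem}

\subsection{Examples and remarks}

Theorem 2.8 of \cite{ADF} is the expansion \eqref{expansion}, without derivatives, for $\tau_0>e_{N,\infty}$. The coefficients are defined there by \eqref{smoothed}, so they are the same as ours. The formula for $\gamma_0$ in \cite[Theorem 2.6]{ADF} is printed with the opposite sign. The sign in \eqref{leading} is the one that agrees with \eqref{LK} and with \cite[Theorem 2.5]{ADF}.

As observed in \cite{ADF}, one can take $G=x\cdot\xi$ whenever $\tau_0>\sup\|V\|+\frac12\sup\|x\cdot\nabla V\|$, however the eigenvalues of $V$ cross.

\subsection{Outline of the proofs}

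Let $A_j$ quantize an escape function for $p_j$, and let $\delta_j=\frac ih[\,\cdot\,,A_j]$. Since the symbol of $A_j$ is scalar, every $\delta_j^kP_j$ is of size $\OO(1)$. Let $P_j(\eps)$ be the Taylor polynomial of degree $M$ of the formal expression $e^{-i\eps\delta_j}P_j$. Positivity of the first commutator gives $(P_j(\eps)-z)^{-1}=\OO(1/\eps)$ down to the real axis.

On the other hand, $\partial_\eps P_j(\eps)$ is a commutator up to $\OO(\eps^M)$, and the commutator does not contribute to the trace. Hence
\[
\partial_\eps\tr\big[(P_j(\eps)-z)^{-m}\big]_0^1=\OO(h^{-n}\eps^{M-m-2}).
\]
We choose $M=m+2$ and integrate from $0$ to an $\eps_0$ independent of $h$. This gives Theorem \ref{uniform}, hence \eqref{key} for $m\ge n$. Interpolation with Theorem \ref{weak} gives Theorem \ref{main}.

\section{Proofs of the results on the traces}\label{traces}

\subsection{Proof of Theorem \ref{weak}}

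For non-real $z$ in a bounded set, define
\[
r_{-1}=0,\qquad r_0=(p_1-z)^{-1},\qquad r_k=r_0\big(2i\xi\cdot\partial_xr_{k-1}+\Delta_xr_{k-2}\big)\quad(k\ge1).
\]
We have $r_0\in S(\langle\xi\rangle^{-2})$. Put $\tilde r_0=r_0-(p_0-z)^{-1}$, and $\tilde r_k=r_k$ for $k\ge1$. Since $\partial_x\tilde r_0=\partial_xr_0$, \eqref{decay} and induction give $\tilde r_k\in S(\langle x\rangle^{-\mu}\langle\xi\rangle^{-k-2})$. Each seminorm is bounded by a constant times a power of $|\Im z|^{-1}$. Also $\tilde r_k(x,-\xi)=(-1)^k\tilde r_k(x,\xi)$.

The operator $(P_1-z)\Op(r)$ has the exact symbol $(p_1-z)r-2ih\xi\cdot\partial_xr-h^2\Delta_xr$, and $(P_0-z)^{-1}=\Op((p_0-z)^{-1})$. Therefore
\[
\big[(P_j-z)^{-1}\big]_0^1=\sum_{k<M}h^k\Op(\tilde r_k)+h^M(P_1-z)^{-1}\Op(\rho_M),
\]
where
\[
\rho_M=2i\xi\cdot\partial_xr_{M-1}+\Delta_xr_{M-2}+h\Delta_xr_{M-1}\in S(\langle x\rangle^{-\mu}\langle\xi\rangle^{-M}).
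\]
We may take $M>n$. By (C2), the last term has trace norm $\OO(h^{M-n}|\Im z|^{-\nu})$ for some $\nu$. Thus (C4) gives
\[
[f(P_j)]_0^1=\sum_{k<M}h^k\Op(a_k)+\OO(h^{M-n})\quad\text{in trace norm},\qquad a_k=\frac1\pi\int\bar\partial\tilde f\;\tilde r_k\,L(dz).
\]
The symbol $a_k$ belongs to $S(\langle x\rangle^{-\mu})$. It vanishes for large $|\xi|$, because $\tilde r_k$ is then holomorphic in $z$ near $\operatorname{supp}\tilde f$. By (C2), the expansion holds with $c_k(f)=-\iint\htr a_k\,dx\,d\xi$. This is zero for odd $k$ by parity in $\xi$, and $a_0=f(p_1)-f(p_0)$.\qed

\subsection{Proof of Theorem \ref{uniform}}

By Lemma \ref{gluing}, there is $g\in C_0^\infty(\R^{2n};\R)$ with $\{p_1,x\cdot\xi+g\}>0$ on $\Sigma$. Set
\[
\Gamma=\Op(g),\qquad A_0=x\cdot hD_x,\qquad A_1=A_0+\Gamma,\qquad\delta_jT=\frac ih[T,A_j].
\]
We have $\delta_0\Op(a)=\Op(\xi\cdot\partial_\xi a-x\cdot\partial_xa)$. Since $g$ is scalar, (C1) shows that for $a\in S(w)$ the symbol of $\frac ih[\Op(a),\Gamma]$ is $\{a,g\}+\OO(h)$ in the Schwartz space. By induction,
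\begin{equation}\label{commutators}
\delta_j^kP_j=-2^kh^2\Delta+(-x\cdot\nabla)^kV_j+\Op(b_{j,k}),\qquad k\ge0,
\end{equation}
where $b_{0,k}=0$ and $b_{1,k}$ is bounded in the Schwartz space. We begin with a Mourre estimate for $Q_j:=\delta_jP_j$.

\begin{lemma}\label{mourre}
There are a bounded open interval $J\ni\tau_0$ and $c,C,h_0>0$ such that
\[
c\|u\|_2^2\le\Re(Q_ju,u)+C\|(P_j-\tau)u\|^2,\qquad u\in H^2,\quad\tau\in J,\quad0<h\le h_0.
\]
\end{lemma}

\begin{proof}
Modulo $hS(1)$, the symbols of $Q_0$ and $Q_1$ are $q_0=2\xi^2$ and $q_1=\{p_1,x\cdot\xi+g\}$. We claim that for some $\kappa\ge1$,
\begin{equation}\label{symbolic}
q_j+\kappa(p_j-\tau_0)^2\ge c\langle\xi\rangle^4\quad\text{on }\R^{2n}.
\end{equation}
For $j=0$ this holds with $\kappa=1$, since $V_\infty-\tau_0$ is invertible. For $\kappa=1$ the two left hand sides differ by $\OO(\langle x\rangle^{-\mu}\langle\xi\rangle^2)$. So \eqref{symbolic} holds for $j=1$ outside a compact set, for every $\kappa\ge1$. On that compact set, $q_1$ is positive definite near $\Sigma$ and $(p_1-\tau_0)^2$ is positive definite off $\Sigma$. A large $\kappa$ proves the claim.

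Applying (C1) and (C3) to $\Lambda^{-1}\big(Q_j+\kappa(P_j-\tau_0)^2\big)\Lambda^{-1}$ gives the lemma for $\tau=\tau_0$. For $\tau$ near $\tau_0$, use $\|(P_j-\tau_0)u\|^2\le2\|(P_j-\tau)u\|^2+2|\tau-\tau_0|^2\|u\|^2$ and absorb the last term.
\end{proof}

The interval $J$ and the number $h_0$ are now fixed. Let $m\ge n$ and $M=m+2$. From here on, constants may depend on $m$. Taking adjoints, it suffices to consider $\Re z\in J$ and $0<\Im z\le1$. Define
\begin{equation}\label{deformation}
P_j(\eps)=\sum_{k=0}^M\frac{(-i\eps)^k}{k!}\,\delta_j^kP_j,\qquad0\le\eps\le1.
\end{equation}
Differentiating this polynomial, we find
\begin{equation}\label{derivative}
\partial_\eps P_j(\eps)=-i\,\delta_jP_j(\eps)+\eps^ME_j,\qquad E_j=\frac{i(-i)^M}{M!}\,\delta_j^{M+1}P_j.
\end{equation}

\begin{lemma}\label{resolvent}
There is $\eps_0\in\,]0,1]$, independent of $h$ and $z$, such that for $0\le\eps\le\eps_0$ and $s\in2\mathbb Z$ the inverse $R_j=(P_j(\eps)-z)^{-1}:H^s\to H^{s+2}$ exists. Its norm is at most $C_s/\eps$ if $\eps>0$, and at most $C_s/\Im z$ if $\eps=0$.
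\end{lemma}

\begin{proof}
Let $s=0$. The case $\eps=0$ follows from self-adjointness and ellipticity. For $\eps>0$, put $v=(P_j(\eps)-z)u$. By \eqref{commutators}, $P_j(\eps)=P_j-i\eps Q_j+\OO(\eps^2)$ from $H^2$ to $L^2$. Taking the imaginary part of $(v,u)$ and using $\Im z>0$, we get
\[
\Re(Q_ju,u)\le\eps^{-1}\|v\|\,\|u\|+C\eps\|u\|_2^2.
\]
Since $P_j$ is self-adjoint,
\[
\|(P_j-\Re z)u\|\le\|(P_j-z)u\|\le\|v\|+C\eps\|u\|_2.
\]
Lemma \ref{mourre} now gives $c\|u\|_2^2\le\eps^{-1}\|v\|\,\|u\|_2+C\|v\|^2+C\eps\|u\|_2^2$. Hence $\|u\|_2\le C\eps^{-1}\|v\|$ if $\eps_0$ is small. When $\Im z=1$, the operator $P_j(\eps)-z$ is invertible by a Neumann series, again for small $\eps_0$. By the a priori estimate and the method of continuity, it stays invertible as $\Im z$ decreases.

For the other values of $s$, write $P_j(\eps)-z=\beta\Lambda+T$. By \eqref{commutators}, $T$ is uniformly bounded on each $H^s$, and the scalar $\beta$ satisfies $|\beta|\ge\frac12$ for small $\eps_0$. The identities
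\[
\beta R_j=\Lambda^{-1}(1-TR_j)=(1-R_jT)\Lambda^{-1}
\]
carry the bound from $s$ to $s+2$ and to $s-2$, respectively.
\end{proof}

Call a pair $B=(B_0,B_1)$ \emph{admissible} if
\[
B_j=-\beta h^2\Delta+\Op(b_j),\qquad\beta\in\C,\quad b_j\in S(1),\quad b_1-b_0\in S(\langle x\rangle^{-\mu}),
\]
with bounds uniform in $h$ and $\eps$. By \eqref{decay} and \eqref{commutators}, all the pairs occurring in \eqref{deformation} and \eqref{derivative} are admissible. For an admissible pair, (C1) and (C2) show that $B_j:H^s\to H^{s-2}$ has norm $\OO(1)$ and that $B_1-B_0:H^s\to H^{s-2n}$ has trace norm $\OO(h^{-n})$. Set
\[
F(\eps)=\tr\big[R_j^m\big]_0^1,\qquad\ell(B)=-\sum_{a=1}^m\tr\big[R_j^aB_jR_j^{m+1-a}\big]_0^1.
\]

\begin{lemma}\label{trace}
These traces exist and $F\in C^1([0,\eps_0])$. For $0<\eps\le\eps_0$ and admissible $B$,
\begin{gather}
|F(\eps)|\le Ch^{-n}\eps^{-m-1},\qquad|\ell(B)|\le C_Bh^{-n}\eps^{-m-2},\label{bounds}\\
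F'(\eps)=\eps^M\ell(E_0,E_1).\label{identity}
\end{gather}
\end{lemma}

\begin{proof}
Put $W=P_1(\eps)-P_0(\eps)$. The resolvent identity gives
\begin{equation}\label{telescope}
\big[R_j^m\big]_0^1=-\sum_{a=1}^mR_1^aWR_0^{m+1-a}.
\end{equation}
In each term the resolvents gain $2(m+1)$ derivatives, while $W$ is of trace class with a loss of $2n$. So each term is of trace class on $L^2$, and Lemma \ref{resolvent} gives the first bound. In the same way, $[R_j^aB_jR_j^{m+1-a}]_0^1$ telescopes into products of two kinds. The first contains $m+1$ resolvents and the factor $B_1-B_0$. The second contains $m+2$ resolvents, one factor $B_j$ and the factor $W$. Both gain $2(m+1)-2n\ge0$ derivatives, and the second bound follows.

Now fix $h$ and $z$. Suppose that the pair $(P_0(\eps),P_1(\eps))$ is moved along a curve of admissible pairs which is $C^1$ in the symbol topologies, and along which the inverses $R_j:H^s\to H^{s+2}$ exist. In \eqref{telescope}, the resolvents are then $C^1$ in operator norm and $W$ is $C^1$ in trace norm. Thus $[R_j^m]_0^1$ is $C^1$ in trace norm. By the Leibniz rule, \emph{the derivative of its trace is $\ell$ applied to the velocity of the curve}. We use this for two curves.

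The curve $\eps\mapsto(P_0(\eps),P_1(\eps))$ shows that $F\in C^1([0,\eps_0])$. Together with \eqref{derivative}, it gives
\[
F'(\eps)=\eps^M\ell(E_0,E_1)-i\,\ell\big(\delta_0P_0(\eps),\delta_0P_1(\eps)\big)+h^{-1}\ell\big(0,[P_1(\eps),\Gamma]\big).
\]

Next let $U_tu(x)=u(e^tx)$, so that $U_t^{-1}\Op(a)U_t$ has symbol $a(e^{-t}x,e^t\xi)$. By \eqref{decay} and \eqref{commutators}, $t\mapsto(U_t^{-1}P_j(\eps)U_t)_{j=0,1}$ is a curve of the above type, with velocity $(\delta_0P_j(\eps))_{j=0,1}$ at $t=0$. Along it, $[R_j^m]_0^1$ is only conjugated by $U_t$, so its trace is constant. Hence the second term in $F'(\eps)$ vanishes.

Finally, $[R_1,\Gamma]=-R_1[P_1(\eps),\Gamma]R_1$ and $\Gamma$ is of trace class, so
\[
\ell\big(0,[P_1(\eps),\Gamma]\big)=\tr\big(R_1^m\Gamma-\Gamma R_1^m\big)=0.
\]
This proves \eqref{identity}.
\end{proof}

\textbf{End of the proof of Theorem \ref{uniform}.} Since $M=m+2$, \eqref{bounds} and \eqref{identity} give $|F'(\eps)|\le Ch^{-n}$ on $]0,\eps_0]$. Consequently
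\[
|K_m(z)|=|F(0)|\le|F(\eps_0)|+\int_0^{\eps_0}|F'(\eps)|\,d\eps\le C_mh^{-n}.\tag*{\qed}
\]

\section{Proof of the result on the SSF}\label{ssf}

\subsection{Proof of the expansion \eqref{expansion}}

Let $m\ge n$ and $f\in C_0^\infty(J)$, and take $\tilde f$ supported in $\{\Re z\in J,\ |\Im z|<1\}$. By \eqref{telescope} with $\eps=0$, the operator $[(P_j-z)^{-m}]_0^1$ is holomorphic in trace norm for $\Im z\ne0$, with trace norm $\OO(h^{-n}|\Im z|^{-m-1})$. So we may take traces in (C4). Using \eqref{LK}, and then Green's formula in $\{\pm\Im z>\eta\}$, we obtain
\[
\langle s_h^{(m)},f\rangle=-\frac{(m-1)!}\pi\int\bar\partial\tilde f(z)K_m(z)\,L(dz)=-\frac{(m-1)!}\pi\lim_{\eta\searrow0}\int f(\tau)\,\Im K_m(\tau+i\eta)\,d\tau.
\]
In the boundary terms we replaced $\tilde f(\tau\pm i\eta)$ by $f(\tau)$, which is allowed because $K_m$ is bounded. Theorem \ref{uniform} gives $|\langle s_h^{(m)},f\rangle|\le C_mh^{-n}\|f\|_{L^1}$, that is,
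\[
\|s_h^{(m)}\|_{L^\infty(J)}\le C_mh^{-n},\qquad m\ge n,\quad0<h\le h_0.
\]
By this estimate and Theorem \ref{weak}, Lemma \ref{interpolation} applies to $u_h=(2\pi h)^ns_h'$. It yields \eqref{expansion} with all derivatives on any interval $I\Subset J$, the coefficient $\gamma_k$ being the smooth density of $c_k$. The odd coefficients vanish.

\subsection{Identification of the coefficients}

The left hand side of \eqref{smoothed} equals
\[
(2\pi h)^{-n}\,\frac1{2\pi}\int e^{it\tau}\theta(ht)\,\widehat{fu_h}(t)\,dt.
\]
Since $fu_h$ is bounded in $C_0^\infty(\R)$, its Fourier transform decays rapidly, uniformly in $h$. Replacing $\theta(ht)$ by $1$ therefore costs $\OO(h^\infty)$, and \eqref{smoothed} follows from \eqref{expansion}.

It remains to check \eqref{leading}. Choose $I$ with $\bar I$ disjoint from the $e_{k,\infty}$. The integrand in \eqref{leading} is then $\OO(\langle x\rangle^{-\mu})$ for large $|x|$. Passing to polar coordinates in $\xi$ in the formula for $c_0(f)$, we obtain \eqref{leading} for almost every $\tau\in I$. So we need only show that its right hand side is continuous. This is clear for $n\ge3$.

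Let $n\le2$. If $e_k(x_0)=\tau_0$, then $(x_0,0)\in\Sigma$, and \eqref{escape} gives $T\cdot\nabla V\ge c/2$ near $x_0$, where $T=-\partial_\xi G(x_0,0)$. By the min-max principle, $e_k(x+tT)-e_k(x)\ge ct/2$ for $x$ near $x_0$ and small $t>0$. The set of such $x_0$ is compact. Hence, after shrinking $I$, the set $\{x;\ |e_k(x)-\tau|\le r\}$ has measure $\OO(r)$ for small $r$, uniformly in $\tau\in I$. By a dyadic decomposition it contributes $\OO(r^{1/2})$ to the integral, and continuity follows. This completes the proof of Theorem \ref{main}.\qed

\appendix

\section{Escape functions and interpolation}\label{app}

The first lemma adapts the gluing of escape functions in \cite{GM}.

\begin{lemma}\label{gluing}
Under the assumptions of Theorem \ref{uniform}, there is $g\in C_0^\infty(\R^{2n};\R)$ such that $\{p_1,x\cdot\xi+g\}>0$ on $\Sigma$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\xi^2=\tau_0-e_k(x)$ for some $k$. Thus $|\xi|$ is bounded on $\Sigma$, and it is bounded away from $0$ there when $|x|$ is large. By \eqref{decay}, there are $c_0,R_0>0$ with
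\[
\{p_1,x\cdot\xi\}=2\xi^2-x\cdot\nabla V\ge c_0\quad\text{on }\Sigma\cap\{|x|\ge R_0\}.
\]
The function $G_1=\arctan G$ is bounded, and $\{p_1,G_1\}=(1+G^2)^{-1}\{p_1,G\}>0$ on $\Sigma$. Fix $\lambda>0$ so large that $\{p_1,x\cdot\xi+\lambda G_1\}\ge c_0$ on the compact set $\Sigma\cap\{|x|\le R_0\}$.

Let $\chi\in C_0^\infty(\R^n;[0,1])$ equal $1$ on the unit ball, and put $g=\lambda\chi(x/R)\chi(\xi/R)G_1$. For large $R$ we have $\chi(\xi/R)=1$ near $\Sigma$, and on $\Sigma$,
\[
\{p_1,x\cdot\xi+g\}=\{p_1,x\cdot\xi\}+\lambda\chi(x/R)\{p_1,G_1\}+\frac{2\lambda}RG_1\,\xi\cdot(\nabla\chi)(x/R)\ge c_0-\OO(1/R).\qedhere
\]
\end{proof}

The second lemma is a variant of the usual interpolation argument for asymptotic sums (compare \cite[Proposition 18.1.4]{H}).

\begin{lemma}\label{interpolation}
Let $u_h$, $0<h\le h_0$, be distributions on a bounded open interval $J$. Suppose that
\begin{itemize}
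\item[(a)] $\langle u_h,f\rangle=\sum_{k<M}c_k(f)h^k+\OO_{f,M}(h^M)$ for all $f\in C_0^\infty(J)$ and all $M$;
\item[(b)] for some $m_0$ and each $m\ge m_0$, the family $u_h^{(m)}$ is bounded in $L^\infty(J)$.
\end{itemize}
Then each $c_k$ is given by a smooth function $\gamma_k$, and $h^{-M}\big(u_h-\sum_{k<M}\gamma_kh^k\big)$ is bounded in $C^\infty(J)$ for every $M$.
\end{lemma}

\begin{proof}
By (b), $u_h$ is the sum of a family bounded in $C^\infty(J)$ and a polynomial of degree less than $m_0$. By (a), these polynomials are weakly bounded, hence bounded since they lie in a finite-dimensional space. After multiplying by a cutoff, we may thus assume that $u_h$ is bounded in $C^\infty(\R)$ and supported in a fixed compact set.

By Ascoli's theorem, $c_0$ is given by a smooth function $\gamma_0$. The family $w_h=(u_h-\gamma_0)/h$ again satisfies (a), with shifted coefficients. By iteration, it suffices to prove that $w_h$ is bounded in $C^\infty(\R)$.

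The Banach--Steinhaus theorem shows that $c_1$ is a distribution and that $(w_h-c_1)/h$ is an equicontinuous family of distributions, with a common compact support. So there is $L\ge0$ such that, for every $k$,
\[
|\widehat w_h(t)-\widehat c_1(t)|\le Ch\langle t\rangle^L,\qquad|\widehat w_h(t)|\le C_kh^{-1}\langle t\rangle^{-2k}.
\]
Given $t$, put $h'=h_0\langle t\rangle^{-k}$. For $h\ge h'$, the second inequality gives $|\widehat w_h(t)|\le C_k'\langle t\rangle^{-k}$. For $h<h'$, the first one gives
\[
|\widehat w_h(t)|\le|\widehat w_{h'}(t)|+2Ch'\langle t\rangle^L\le C_k''\langle t\rangle^{L-k}.
\]
As $k$ is arbitrary, $w_h$ is bounded in $C^\infty(\R)$.
\end{proof}

\end{document}
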